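\documentclass[11pt]{article}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the fractional Lane--Emden conjecture\\ without a virial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\ge2$, $0<s<1$ and $p,q>0$, Mei and Wei proved that the system
\[
 (-\Delta)^s u=v^p,\qquad (-\Delta)^s v=u^q\qquad\text{in }\R^n
\]
and its integral form have no positive solution when
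\[
 \frac1{p+1}+\frac1{q+1}>\frac{n-2s}{n}.
\]
We give a short, elementary proof of this theorem under the same hypotheses. The earlier proofs follow OpenAI's treatment of the case $s=1$: they derive a localized virial identity and control its boundary term by an inequality for pairs of intervals. We show that the virial identity is unnecessary. Averaged uniformly over all directions, the interval inequality produces the critical hyperbola by itself, and hole filling on balls then bounds the local energy. The proof uses no derivative of the solution, no cutoff function and no angular localization.
\end{abstract}

\section{Introduction}

Let $n\ge2$ and $0<s<1$, and write the fundamental solution of $(-\Delta)^s$ as
\[
 K(x)=c_{n,s}|x|^{-\lambda},\qquad \lambda=n-2s.
\]
This note concerns the integral system
\begin{equation}\label{eq:system}
 u=K*v^p,\qquad v=K*u^q,\qquad u,v>0\quad\text{in }\R^n,
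\end{equation}
with $p,q>0$. Its critical hyperbola is
\begin{equation}\label{eq:hyperbola}
 \frac1{p+1}+\frac1{q+1}=\frac{n-2s}{n}.
\end{equation}
On this curve, the extremals of the Hardy--Littlewood--Sobolev inequality provide solutions \cite{Lieb}.

The differential system reduces to \eqref{eq:system} in a well-known way; compare \cite[Proposition 1.1]{MW}. We recall the reduction, which is needed only for Corollary~\ref{cor:pde}. Here $\mathcal L_s(\R^n)$ consists of the functions integrable against $(1+|x|^{n+2s})^{-1}$, and $(-\Delta)^s$ is the usual principal value integral.

\begin{proposition}[Reduction to potentials]\label{prop:pde}
If positive functions $u,v\in C^{1,1}_{\rm loc}(\R^n)\cap\mathcal L_s(\R^n)$ solve
\begin{equation}\label{eq:pde}
 (-\Delta)^s u=v^p,\qquad (-\Delta)^s v=u^q\qquad\text{in }\R^n,
\end{equation}
then \eqref{eq:system} holds at every point.
\end{proposition}

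\begin{proof}
We use the classical representation in the ball $B_R=B_R(0)$ \cite{Bucur,Landkof}: for $|x|<R$,
\[
 u(x)=\int_{B_R}G_R(x,y)v(y)^p\dd y+\int_{|y|>R}P_R(x,y)u(y)\dd y,
\]
where $0\le G_R(x,y)\uparrow K(x-y)$ as $R\to\infty$, and
\[
 P_R(x,y)=c'_{n,s}\Bigl(\frac{R^2-|x|^2}{|y|^2-R^2}\Bigr)^s|x-y|^{-n}.
\]
By monotone convergence, the second integral tends to $h(x):=u(x)-(K*v^p)(x)\ge0$. For fixed $x$, the ratio $P_R(x,y)/P_R(0,y)$ tends to one uniformly in $|y|>R$, so $h$ is constant. In the same way $v\ge K*u^q$. Since $u\ge h$ and $K*1=\infty$, this forces $h=0$. The second equation follows by symmetry.
\end{proof}

The Lane--Emden conjecture is the statement that there is no positive solution below the hyperbola. For $s=1$ it was proved for radial solutions in \cite{Mit93,Mit96}, for $n=3$ in \cite{PQS,SZ}, for $n=4$ in \cite{Souplet}, and in all dimensions, with power weights, by OpenAI \cite{OpenAI}. For $0<s<1$, part of the subcritical range was treated in \cite{QX}, and Mei and Wei \cite{MW} obtained the whole range by adapting the method of \cite{OpenAI}. That method has since been carried to weighted fractional systems by Li, Lu and Zhang \cite{LLZ}, to general kernels, coefficients and nonlinearities by Hu, Long and Zou \cite{HLZ}, and to higher orders by Le \cite{Le}. Each of these five papers combines a localized virial identity with an estimate for its boundary, or ``pressure'', term.

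Our aim is a simpler proof of the following result, which is \cite[Theorem 1.2]{MW}.

\begin{theorem}[Mei--Wei]\label{thm:main}
Suppose that $n\ge2$, $0<s<1$, $p,q>0$, and
\begin{equation}\label{eq:subcritical}
 \frac1{p+1}+\frac1{q+1}>\frac{n-2s}{n}.
\end{equation}
Then no pair of continuous functions $u,v:\R^n\to(0,\infty)$ satisfies \eqref{eq:system} pointwise.
\end{theorem}

With Proposition~\ref{prop:pde}, this gives the differential version at once.

\begin{corollary}[Differential form]\label{cor:pde}
For the same parameters, \eqref{eq:pde} has no positive solution in $C^{1,1}_{\rm loc}(\R^n)\cap\mathcal L_s(\R^n)$.
\end{corollary}

\paragraph{Idea of the proof.}
We keep the following notation throughout:
\[
 f=u^q,\quad g=v^p,\quad a=\frac1{q+1},\quad b=\frac1{p+1},\quad
 \dd\pi(x,y)=f(x)g(y)K(x-y)\dd x\dd y.
\]
By \eqref{eq:system}, the marginals of $\pi$ are $fu\dd x$ and $gv\dd y$. For $e\in\Sph^{n-1}$ and $x\ne y$, put
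\[
 D_e(x,y)=\frac{((x-y)\cdot e)^2}{|x-y|^2}.
\]
The average of $D_e(x,y)$ over $e$ is $1/n$.

Imagine first that $u,v$ vanish at infinity and that $\pi$ has finite mass $\Pi$. Cut the superlevel sets of $f$ and $g$ into chords parallel to $e$. An elementary inequality for two intervals, summed over all pairs of chords, gives
\[
 \iint(2-\lambda D_e)\dd\pi\le(1-a)\int fu+(1-b)\int gv.
\]
Averaging over $e$ yields $(2-\lambda/n)\Pi\le(2-a-b)\Pi$, which contradicts \eqref{eq:subcritical}.

For a general solution we make the same computation in a ball, discarding the chords that leave it. Near the boundary, the resulting error is at most the energy in an annulus. Away from the boundary, it is controlled by $L^1$ norms. Hole filling removes the annular term and gives
\begin{equation}\label{eq:intro-energy}
 \int_{B_R}(u^{q+1}+v^{p+1})\le CR^{n-2s}\Bigl(\min_{\overline B_R}u\Bigr)\Bigl(\min_{\overline B_R}v\Bigr).
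\end{equation}
The two minima decay too fast for this to hold as $R\to\infty$.

\paragraph{Relation with the interval-pressure method.}
Three ideas below come from \cite{OpenAI}, and were transferred to the Riesz kernel in \cite{MW}. They are the interval-pair inequality, its summation over chords whose endpoints lie on known levels, and the use of polar integration to show that few directions carry long chords. We prove all that we need of them. Hole filling is due to Widman \cite{Widman}, and the iteration that follows it is that of Giaquinta and Giusti \cite{GG}.

The new point is that the interval inequality can replace the virial identity. In \cite{MW,OpenAI} it serves to estimate one term of that identity, so it must be applied with weights concentrated on the edge of a cutoff and on nearly radial directions. Here every retained chord and every direction has weight one. The following parts of \cite{MW} are therefore not needed: the regularity bootstrap (Lemma 2.3); the virial identity, with its diagonal cancellation, high-order cutoff and localization (Section 3); the weighted form of the interval inequality (Lemma 4.1); and the angular caps with their error terms (Section 5.1). The separation into short and long intervals and into high and low levels (Lemma 5.3) is replaced by the pointwise bound \eqref{eq:loss}.

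\paragraph{Organization.}
Sections~\ref{sec:potential} and~\ref{sec:interval} each contain one elementary lemma. Section~\ref{sec:layers} sums the interval inequality over the chords in a ball. Section~\ref{sec:closure} deduces \eqref{eq:intro-energy} and Theorem~\ref{thm:main}. No outside result is used in these four sections. Section~\ref{sec:remarks} comments on the scope of the argument.

\section{Universal potential estimates}\label{sec:potential}

From now on $(u,v)$ is a positive continuous solution of \eqref{eq:system}, so that $u=K*g$ and $v=K*f$. Constants $C$ depend only on $n,s,p,q$. We write
\[
 m_u(R)=\min_{\overline B_R}u,\qquad m_v(R)=\min_{\overline B_R}v.
\]

\begin{lemma}[Bounds by the minimum]\label{lem:potential}
For $R>0$, $0<\delta\le1$ and $x\in B_{2R}$,
\begin{gather}
 \int_{B_{2R}}g\le CR^\lambda m_u(R),\qquad
 \int_{B_{2R}}u\le CR^n m_u(R),\label{eq:mass}\\
 \int_{|x-y|\ge\delta R}K(x-y)g(y)\dd y\le C\delta^{-\lambda}m_u(R).\label{eq:tail}
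\end{gather}
The same bounds hold with $(f,v)$ in place of $(g,u)$.
\end{lemma}

\begin{proof}
Evaluating $u=K*g$ at a minimum point of $u$ in $\overline B_R$ gives
\[
 \int_{\R^n}(R+|y|)^{-\lambda}g(y)\dd y\le Cm_u(R).
\]
It therefore suffices to bound each of the three functions
\[
 R^{-\lambda}\mathbf 1_{B_{2R}}(y),\qquad
 R^{-n}\int_{B_{2R}}K(z-y)\dd z,\qquad
 \delta^\lambda K(x-y)\mathbf 1_{\{|x-y|\ge\delta R\}}
\]
by $C(R+|y|)^{-\lambda}$. For $|y|\le4R$, each is at most $CR^{-\lambda}$; for the second we use $\int_{B_{6R}}K=CR^{n-\lambda}$. For $|y|>4R$, each is at most $C|y|^{-\lambda}$, because $|z-y|\ge|y|/2$ for all $z\in B_{2R}$.
\end{proof}

\section{An interval-pair inequality}\label{sec:interval}

The next lemma is the case of equal weights in \cite[Lemma 4.1]{MW}, which for the Newton kernel is due to \cite{OpenAI}. It rests on the fact that two intervals interact less as their midpoints move apart. This monotonicity is familiar from continuous Steiner symmetrization; see \cite{CHVY}.

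\begin{lemma}[Interval comparison]\label{lem:interval}
Let $I,J$ be bounded segments on two distinct lines parallel to $e$, with endpoints $x_\pm$ and $y_\pm$. Then, with respect to length measure in $x\in I$ and $y\in J$,
\begin{equation}\label{eq:interval}
 \int_I\int_J\bigl(2-\lambda D_e(x,y)\bigr)K(x-y)
 \le\frac12\sum_\pm\int_I\int_J\bigl(K(x_\pm-y)+K(x-y_\pm)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho>0$ be the distance between the lines, and put $k(h)=c_{n,s}(\rho^2+h^2)^{-\lambda/2}$. For $h=(x-y)\cdot e$ we have $K(x-y)=k(h)$, and the integrand on the left of \eqref{eq:interval} is
\[
 2k(h)+hk'(h)=\frac{\mathrm d}{\mathrm d\tau}\Big|_{\tau=1}\tau^2k(\tau h).
\]
Let $2\alpha$ and $2\beta$ be the lengths of $I$ and $J$, and let $d$ be the value of $h$ at the pair of midpoints. Define
\[
 \Psi(d,\alpha,\beta)=\int_{-\alpha}^{\alpha}\int_{-\beta}^{\beta}k(d+\xi-\zeta)\dd\zeta\dd\xi.
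\]
A change of variables gives $\Psi(\tau d,\tau\alpha,\tau\beta)=\int_I\int_J\tau^2k(\tau h)$. Hence the left side of \eqref{eq:interval} equals
\[
 d\,\partial_d\Psi+\alpha\,\partial_\alpha\Psi+\beta\,\partial_\beta\Psi.
\]
By the fundamental theorem of calculus,
\[
 \alpha\,\partial_\alpha\Psi=\frac{|I|}2\sum_\pm\int_JK(x_\pm-y),\qquad
 \beta\,\partial_\beta\Psi=\frac{|J|}2\sum_\pm\int_IK(x-y_\pm),
\]
and these two terms make up the right side of \eqref{eq:interval}.

It remains to check that $d\,\partial_d\Psi\le0$. If a continuous function $\phi$ is even and nonincreasing on $[0,\infty)$, then so is $d\mapsto\int_{-\alpha}^\alpha\phi(d+\xi)\dd\xi$, since its derivative $\phi(d+\alpha)-\phi(d-\alpha)$ is nonpositive for $d\ge0$. Applying this twice, starting from $k$, shows that $\Psi$ is even in $d$ and nonincreasing for $d\ge0$.
\end{proof}

\section{An interaction bound from source layers}\label{sec:layers}

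The following inequality takes the place of both the virial identity and the pressure estimate. It holds for all $p,q>0$.

\begin{proposition}[Interaction in a ball]\label{prop:layers}
Let $r,\ell>0$ and $\Omega=B_{r+\ell}$. Then
\begin{equation}\label{eq:layers}
\begin{split}
 \Bigl(2-\frac\lambda n\Bigr)\pi(\Omega\times\Omega)
 &\le(1-a)\int_\Omega fu+(1-b)\int_\Omega gv\\
 &\quad+2\int_{\Omega\setminus B_r}(fu+gv)
 +\frac4{|B_\ell|}\Bigl(\int_\Omega f\int_\Omega u+\int_\Omega g\int_\Omega v\Bigr).
\end{split}
\end{equation}
\end{proposition}

All these terms are finite, because $u,v$ are continuous and $\pi(\Omega\times\Omega)\le\int_\Omega fu$.

\subsection{Interior chords and their loss}

Fix $e\in\Sph^{n-1}$. A \emph{chord of $f$ at level $t$} is a connected component of $\{f>t\}\cap L$, where $L$ is a line parallel to $e$. We call it \emph{interior} if it is contained in $\Omega$. An interior chord is a bounded open segment, and by continuity $f=t$ at both of its endpoints.

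For $x\in\Omega$, set
\begin{align*}
 \mu(x,e)&=\min\{f(x+\tau e):\tau\ge0,\ x+\tau e\in\overline\Omega\},\\
 f_e(x)&=f(x)-\max\{\mu(x,e),\mu(x,-e)\}.
\end{align*}
These functions are continuous in $(x,e)$, and $0\le f_e\le f$. For $t<f(x)$, the chord through $x$ at level $t$ is interior exactly when $t\ge\mu(x,e)$ and $t\ge\mu(x,-e)$. Thus
\begin{align*}
 S_f&:=\{(x,t):x\text{ lies on an interior chord of $f$ at level }t\}\\
 &\phantom{:}=\{(x,t):x\in\Omega,\ f(x)-f_e(x)\le t<f(x)\},
\end{align*}
and the section of $S_f$ over $x$ has length $f_e(x)$. For $(x,t)\in S_f$, denote the endpoints of the chord by $x_\pm=x\pm\tau_\pm e$. They are Borel functions of $(x,t)$, since $\tau_\pm>\tau$ is equivalent to the open condition $\min_{0\le\sigma\le\tau}f(x\pm\sigma e)>t$. We define $g_e$, $S_g$, and the endpoints $y_\pm$ for $(y,t')\in S_g$ in the same way.

Let $\E_e$ denote the uniform average over $e\in\Sph^{n-1}$. If $x\in B_r$, then $\mu(x,e)\le f(x+\tau e)$ for $0\le\tau\le\ell$. Integration in polar coordinates about $x$ gives $|B_\ell|\,\E_e\mu(x,e)\le\int_{B_\ell(x)}f$. Therefore
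\begin{equation}\label{eq:loss}
 \E_e\bigl(f(x)-f_e(x)\bigr)\le2\,\E_e\mu(x,e)\le\frac2{|B_\ell|}\int_\Omega f
 \qquad(x\in B_r),
\end{equation}
and likewise for $g$.

\subsection{Summation over chords and directions}

\begin{proof}[Proof of Proposition~\ref{prop:layers}]
Fix $e$, two levels $t,t'$, and two distinct lines parallel to $e$. Sum \eqref{eq:interval} over the countably many interior chords $I$ of $f$ at level $t$ on the first line and $J$ of $g$ at level $t'$ on the second. Then integrate over both levels and both lines; the pairs of equal lines form a null set because $n\ge2$. The result is
\begin{equation}\label{eq:summed}
\begin{split}
 &\iint_{\Omega\times\Omega}(2-\lambda D_e)K(x-y)f_e(x)g_e(y)\dd x\dd y\\
 &\qquad\le\frac12\sum_\pm\int_{S_f}\int_{S_g}\bigl(K(x_\pm-y)+K(x-y_\pm)\bigr)\dd y\dd t'\dd x\dd t.
\end{split}
\end{equation}
Fubini's theorem applies on the left because $|2-\lambda D_e|\le2+\lambda$ and $\pi(\Omega\times\Omega)<\infty$. The integrand on the right is nonnegative.

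We now use the equation at the endpoints. For $(x,t)\in S_f$,
\[
 \int_{S_g}K(x_\pm-y)\dd y\dd t'=\int_\Omega K(x_\pm-y)g_e(y)\dd y\le u(x_\pm)=t^{1/q}.
\]
Moreover,
\[
 \int_{S_f}t^{1/q}\dd x\dd t\le\int_\Omega\int_0^{f(x)}t^{1/q}\dd t\dd x=(1-a)\int_\Omega fu.
\]
Treating the terms with $y_\pm$ symmetrically, we see that the right side of \eqref{eq:summed} is at most $(1-a)\int_\Omega fu+(1-b)\int_\Omega gv$.

To restore $f$ and $g$ on the left, note that $2-\lambda D_e\le2$ and
\[
 0\le f(x)g(y)-f_e(x)g_e(y)\le(f-f_e)(x)\,g(y)+f(x)\,(g-g_e)(y).
\]
Since $K*g=u$ and $K*f=v$, it follows that
\begin{align*}
 \iint_{\Omega\times\Omega}(2-\lambda D_e)\dd\pi
 &\le(1-a)\int_\Omega fu+(1-b)\int_\Omega gv\\
 &\quad+2\int_\Omega\bigl((f-f_e)u+(g-g_e)v\bigr).
\end{align*}
Average over $e$, using $\E_eD_e=1/n$. In the last integral apply \eqref{eq:loss} on $B_r$, and the bounds $f-f_e\le f$ and $g-g_e\le g$ on $\Omega\setminus B_r$. This gives \eqref{eq:layers}.
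\end{proof}

\section{Energy bound and contradiction}\label{sec:closure}

Assume now \eqref{eq:subcritical}, that is,
\[
 \gamma:=a+b-\frac\lambda n>0,
\]
and set
\[
 E(R)=\int_{B_R}(fu+gv),\qquad N(R)=R^\lambda m_u(R)m_v(R).
\]

\begin{proposition}[Local energy bound]\label{prop:energy}
For every $R>0$, we have $E(R)\le CN(R)$.
\end{proposition}

\begin{proof}
Let $R\le r<r+\delta R\le2R$, and put
\[
 \Omega=B_{r+\delta R},\qquad \Pi=\pi(\Omega\times\Omega),\qquad
 H=E(r+\delta R)-E(r)+\delta^{-n}N(R).
\]
Points of $B_r$ are at distance at least $\delta R$ from $\Omega^c$. Hence Lemma~\ref{lem:potential} and $\delta^{-\lambda}\le\delta^{-n}$ give
\[
 \int_\Omega fu-\Pi=\pi(\Omega\times\Omega^c)
 \le\int_{\Omega\setminus B_r}fu+C\delta^{-\lambda}m_u(R)\int_{B_r}f\le CH.
\]
Likewise $\int_\Omega gv\le\Pi+CH$. Apply Proposition~\ref{prop:layers} with $\ell=\delta R$. By \eqref{eq:mass} and its counterpart for $(f,v)$, the second line of \eqref{eq:layers} is at most $CH$. Thus
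\[
 \Bigl(2-\frac\lambda n\Bigr)\Pi\le(2-a-b)\Pi+CH,
\]
which says that $\gamma\Pi\le CH$. Consequently
\[
 E(r)\le\int_\Omega(fu+gv)\le2\Pi+CH\le C_0H
\]
with $C_0=C_0(n,s,p,q)$. Adding $C_0E(r)$ to both sides, we obtain
\begin{equation}\label{eq:hole}
 E(r)\le\theta E(r+\delta R)+\delta^{-n}N(R),\qquad \theta=\frac{C_0}{1+C_0}<1.
\end{equation}

Fix $\tau\in(0,1)$ with $\tau^n>\theta$. Apply \eqref{eq:hole} successively at the radii $r_j=(2-\tau^j)R$, $j\ge0$, with $\delta=(1-\tau)\tau^j$. After $i$ steps,
\[
 E(R)\le\theta^iE(2R)+(1-\tau)^{-n}N(R)\sum_{j=0}^{i-1}(\theta\tau^{-n})^j.
\]
Since $E(2R)<\infty$ and the series converges, the claim follows as $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first bound in \eqref{eq:mass} implies $R^nm_v(R)^p\le CR^\lambda m_u(R)$. Multiplying by $m_v(R)$, and arguing symmetrically for $u$, we find
\[
 m_v(R)\le C\bigl(R^{-n}N(R)\bigr)^b,\qquad m_u(R)\le C\bigl(R^{-n}N(R)\bigr)^a.
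\]
The product of these inequalities gives
\begin{equation}\label{eq:final}
 R^{n\gamma}=R^{n(a+b)-\lambda}\le CN(R)^{a+b-1}.
\end{equation}

Suppose that $a+b\le1$. By Proposition~\ref{prop:energy}, $N(R)\ge E(1)/C>0$ for $R\ge1$. The right side of \eqref{eq:final} is then bounded as $R\to\infty$, which contradicts $\gamma>0$.

Suppose that $a+b>1$. Since $N(R)\le u(0)v(0)R^\lambda$, the right side of \eqref{eq:final} is $O(R^{\lambda(a+b)-\lambda})$. This contradicts $\lambda<n$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\begin{remark}[Other orders]
Sections~\ref{sec:potential}--\ref{sec:closure} use the order of the kernel only through $0<\lambda<n$. They therefore prove Theorem~\ref{thm:main} for every $s\in(0,n/2)$. The case $s=1$, $n\ge3$ is the integral form of the classical Lane--Emden conjecture, first proved in \cite{OpenAI}. For higher orders the result is known from \cite{HLZ,Le}.
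\end{remark}

\begin{remark}[Dimension one]
Let $n=1$ and $0<s<1/2$. Then $|h|^{-\lambda}$ is locally integrable on the line, so we may let $\rho\to0$ in the inequality proved for $k$ in Lemma~\ref{lem:interval}. By dominated convergence, \eqref{eq:interval} holds for two intervals of $\R$, with $D_e=1$. The rest of the proof applies with $\Sph^0=\{\pm1\}$. This case is also treated in \cite{HLZ,LLZ}.
\end{remark}

\begin{remark}[Weighted systems]
The coefficient $\gamma$ arises here from dilating each chord about its own midpoint, and this operation does not single out the origin. For H\'enon weights, the exponents of the weights enter the critical hyperbola through dilation about the origin. We make no claim that the virial identity can be removed from the weighted theorems of \cite{HLZ,Le,LLZ,OpenAI}.
\end{remark}

\section*{Acknowledgments}
The theorem proved here is due to Mei and Wei \cite{MW}, whose notation we have largely kept. The comparison of intervals in source layers, on which this proof rests, is due to OpenAI \cite{OpenAI}.

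\end{document}
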